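\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\pd{\partial}
\def\rt{\tilde{\rho}}
\def\ut{\tilde{u}}
\def\Ma{\mathrm{Ma}}
\def\dv{\operatorname{div}}
\def\hdv{\widehat{\operatorname{div}}\,}
\def\hn{\hat{\nabla}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}

\begin{document}

\title{Stationary outflows of arbitrary boundary strength\\
for compressible viscous fluid in a perturbed half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
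\maketitle

\begin{abstract}
We study the stationary compressible Navier--Stokes equation above a graph, with outflow through the boundary and a supersonic end state. Suzuki and Zhang constructed solutions near the planar stationary solution when the boundary strength is small. We remove this restriction. If the second viscosity coefficient is nonpositive, as under Stokes' hypothesis, then every planar solution, expansive or compressive, persists under small perturbations of the boundary and of the boundary velocity. The perturbed solution is locally unique. For arbitrary viscosities the same holds when the boundary speed is at least half the speed at infinity. The perturbations need not decay along the boundary. We also show that the result on the whole range is false for large bulk viscosity and large Mach number.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equation, outflow problem, stationary solution, large amplitude, Riccati equation
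\item[{\it 2020 Mathematics Subject Classification:}] 35Q30; 35B20; 76N10; 76N20
\end{description}

\section{Introduction}

We consider stationary flows of a compressible viscous fluid in the domain
$\Omega:=\{x=(x_1,x')\in\R^3 : x_1>M(x')\}$. The density $\rho>0$ and the velocity $u$ solve
\begin{subequations}\label{snse}
\begin{gather}
\dv(\rho u)=0,\\
\rho(u\cdot\nabla)u=\mu_1\Delta u+(\mu_1+\mu_2)\nabla\dv u-\nabla p(\rho),\\
u(M(x'),x')=u_b(x'),\qquad
\lim_{x_1\to\infty}(\rho,u)=(\rho_+,u_+e_1).
\end{gather}
\end{subequations}
Here $e_1=(1,0,0)$, and $p(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma\ge1$. The viscosity coefficients satisfy $\mu_1>0$ and $2\mu_1+3\mu_2\ge0$, and we put $\mu:=2\mu_1+\mu_2$. Our boundary data will satisfy the outflow condition $\inf u_b\cdot n>0$, where $n$ is the unit outer normal. Throughout the paper the end state is supersonic:
\begin{equation}\label{super}
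\rho_+>0,\qquad u_+<0,\qquad \Ma:=|u_+|/\sqrt{p'(\rho_+)}>1.
\end{equation}

For $M=0$ and $u_b=\ut_be_1$ with a constant $\ut_b$, Kawashima, Nishibata and Zhu \cite{knz} determined exactly when a planar solution exists. The boundary strength $\tilde\delta:=|\ut_b-u_+|$ need not be small for this. For small $\tilde\delta$, stability and convergence rates were obtained in \cite{knz,nny} in one dimension and in \cite{kk,nn} in several dimensions. Suzuki and Zhang \cite{sz} treated curved boundaries. For $M\in H^9(\R^2)$ they proved the unique existence and the stability of a solution to \eqref{snse}, provided that $\tilde\delta+\|u_b-\ut_be_1\|_{H^{13/2}}$ is small. Li, Suzuki and Zhang \cite{lsz} extended this to heat-conductive fluids, again for small boundary strength.

Less is known for large $\tilde\delta$. Large planar solutions of the heat-conductive model were constructed in \cite{wwy}. Gu\`es, M\'etivier, Williams and Zumbrun \cite{gmwz} and Nguyen and Zumbrun \cite{nz} reduced the multidimensional stability of planar layers to a condition on an Evans function, which is verified in \cite{gmwz} for small amplitude. Large compressive layers were studied in one dimension in \cite{chnz}, partly by numerical computation. Criteria for layers close to a standing shock are given in \cite{z}.

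The purpose of this paper is to extend the existence theorem of \cite{sz} to the whole range of $\ut_b$ in which the planar solution exists. We do so for $\mu_2\le0$, and we show that some restriction on the viscosities is necessary.

\subsection{Notation}

We set $\tilde M(x):=x_1-M(x')$ and identify functions on $\Omega$ with functions of $y=(\tilde M(x),x')\in\R^3_+$. Fix $\zeta\in C_0^\infty(\R^2)$ whose translates $\zeta_i=\zeta(\cdot-i)$, $i\in\mathbb Z^2$, form a partition of unity. For $q\in\{2,\infty\}$ define
\[
\|f\|_{l,\beta,q}:=\Big\|\big(\|e^{\beta y_1}\zeta_if\|_{H^l(\R^3_+)}\big)_i\Big\|_{\ell^q},
\qquad
|f|_{l,q}:=\Big\|\big(\|\zeta_if\|_{H^l(\R^2)}\big)_i\Big\|_{\ell^q}.
\]
For $q=2$ these norms are equivalent to $\|e^{\beta y_1}f\|_{H^l}$ and $\|f\|_{H^l}$, and we then omit the index $q$. For $q=\infty$ they impose no decay in $x'$. The $L^2$ norm is denoted by $\|\cdot\|$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the physical constants and on $m,\beta,R,\mathcal I$ in Theorem \ref{th1}.

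\subsection{Main results}

We first recall the planar solutions $(\rt,\ut)=(\rt,\ut_1e_1)(x_1)$.

\begin{proposition}[\cite{knz}]\label{planar}
Let \eqref{super} hold. There is $w_c\in(0,1)$ such that problem \eqref{snse} with $M=0$ and $u_b=\ut_be_1$ has a planar solution if and only if $\ut_b<w_cu_+$. This planar solution is unique.
\end{proposition}

The scalar equation \eqref{prof} below shows that, locally uniformly in $\ut_b$,
\begin{equation}\label{decay}
|\pd_{x_1}^l(\rt-\rho_+,\ut_1-u_+)|\le C_l\,\tilde\delta e^{-\alpha x_1},
\qquad \alpha:=\rho_+|u_+|(1-\Ma^{-2})/\mu .
\end{equation}
We introduce the set
\[
\mathcal U:=\begin{cases}
(-\infty,w_cu_+)&\text{if }\mu_2\le0,\\
(-\infty,w_cu_+)\cap(-\infty,u_+/2]&\text{if }\mu_2>0,
\end{cases}
\]
and measure the perturbation by
\[
\delta:=\tilde\delta\,|\nabla M|_{m,q}+|u_b-\ut_be_1|_{m+1/2,q}.
\]

\begin{theorem}\label{th1}
Let \eqref{super} hold. Let $m\ge2$ be an integer, $q\in\{2,\infty\}$, $0<\beta<\alpha$ and $R>0$, and let $\mathcal I\subset\mathcal U$ be compact. There exist positive constants $\ep_0,\ep_1,C_0$ with the following property. If $\ut_b\in\mathcal I$, $\|M\|_{W^{m+2,\infty}}\le R$ and $\delta\le\ep_0$, then problem \eqref{snse} has a solution $(\rho^s,u^s)$ with
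\begin{equation}\label{main}
\|\rho^s-\rt\circ\tilde M\|_{m,\beta,q}+\|u^s-\ut\circ\tilde M\|_{m+1,\beta,q}\le C_0\delta .
\end{equation}
It is the only solution with
$\|\rho-\rt\circ\tilde M\|_{2,\beta,\infty}+\|u-\ut\circ\tilde M\|_{3,\beta,\infty}\le\ep_1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\ut_b\in\mathcal U$ and $u_b=|\ut_b|\,n$. If $\|M\|_{W^{4,\infty}}$ is sufficiently small, then \eqref{snse} has a locally unique solution near the planar one. If $M$ is periodic, so is the solution.
\end{corollary}

For general viscosities, $\mathcal U$ cannot be replaced by $(-\infty,w_cu_+)$.

\begin{theorem}\label{th2}
Fix $\gamma\ge1$. Let $\Ma$ be sufficiently large, and let $\mu_2/\mu_1$ be sufficiently large depending on $\Ma$. Then there exist $\ut_b\in(u_+/2,w_cu_+)$ and a Schwartz vector field $f$ on $\R^2$ with the following property. For $M=0$ and $u_b=\ut_be_1+\ep f$, there is no sequence $\ep\downarrow0$ along which \eqref{snse} has solutions satisfying \eqref{main} with $m=q=2$ and fixed $C_0$ and $\beta\in(0,\alpha)$.
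\end{theorem}

\begin{remark}
The condition $\mu_2\le0$ covers Stokes' hypothesis $2\mu_1+3\mu_2=0$. Under this condition Theorem \ref{th1} applies to every planar solution in Proposition \ref{planar}, for all $\gamma\ge1$ and $\Ma>1$. This includes layers arbitrarily close to a standing shock of any strength.

Since $\tilde\delta$ and $\nabla M$ enter $\delta$ only through their product, boundaries of large slope and curvature are allowed when $\tilde\delta$ is small. As $H^9(\R^2)\subset W^{7,\infty}(\R^2)$, the case $q=2$ contains the existence statement of \cite[Theorem 1.2]{sz}, with the bound $O(\delta)$ in place of $O(\delta^{1/2})$.

We do not prove time-asymptotic stability for large $\tilde\delta$. Nor do we determine the largest ratio $\mu_2/\mu_1$ for which the whole range is admissible.
\end{remark}

Let us describe the method. In \cite{sz} the solution is obtained as a limit of time-global solutions, and the derivatives of the planar solution are treated as small errors in an energy estimate. This is not possible for large $\tilde\delta$, so we invert the stationary linearized operator directly. The main task is to exclude a kernel at every tangential frequency. In the language of \cite{gmwz,nz}, the Evans function must not vanish at temporal frequency zero. The decaying solutions of a system of five ordinary differential equations form a plane, which evolves by a matrix Riccati equation. This reduction is classical. The new ingredient is a set of explicit invariant regions for the Riccati equation, which keep the plane transversal to the boundary condition along the whole profile.

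Section \ref{S2} reformulates the problem. Section \ref{S3} constructs the invariant regions. We solve the linearized problem in Section \ref{S4} and prove Theorem \ref{th1} in Section \ref{S5}. Theorem \ref{th2} is proved in Section \ref{S6}. Appendix \ref{App} contains four elementary inequalities.

\section{Reformulation}\label{S2}

After a rescaling, which replaces the norms by equivalent ones, we may assume $\rho_+=1$, $u_+=-1$ and $\mu=1$. Then
\[
p(\rho)=\frac{\rho^\gamma}{\gamma\Ma^2},\qquad \rt\ut_1=-1,\qquad \alpha=1-\Ma^{-2},\qquad \nu:=\frac1{\mu_1}\ge\frac43 .
\]
The condition $\mu_2\le0$ becomes $\nu\le2$. We may also assume that $\mathcal I$ is an interval containing $u_+$.

In the variables $y$, the gradient $\nabla_x$ becomes $\hn:=\nabla-(0,\nabla M)\pd_1$. Let $\hdv$ and $\hat L$ be the corresponding forms of $\dv$ and $\mu_1\Delta+(\mu_1+\mu_2)\nabla\dv$. Extending each $\zeta_i(u_b-\ut_be_1)$ and cutting off, we obtain an extension $U$ of $u_b-\ut_be_1$ with $\|U\|_{m+1,\beta,q}\lesssim\delta$. Write
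\[
\rho=\rt(y_1)+\vp,\qquad u=\ut(y_1)+V,\qquad V=U+\psi,\qquad \Phi=(\vp,\psi).
\]
Then \eqref{snse} takes the form
\begin{equation}\label{pert}
\cL_W\Phi:=\cL\Phi+(W\cdot\nabla\vp,0)=-\cL(0,U)-(0,G)-\cN(\vp,V),\qquad \psi|_{y_1=0}=0,
\end{equation}
where $W=W[V]:=(V\cdot\hn y_1,V_2,V_3)$ and $\cL:=\cL^1$, with
\begin{align*}
\cL^\vartheta\Phi&:=\begin{pmatrix}
\pd_1(\ut_1\vp)+\vartheta\,\hdv(\rt\psi)\\
-\pd_1\psi-\hat L\psi+\vartheta\hn(p'(\rt)\vp)+(\vp\ut_1\pd_1\ut_1+\rt\psi\cdot\hn\ut_1)e_1
\end{pmatrix},\\
\cN(\vp,V)&:=\begin{pmatrix}
\vp\,\hdv V\\
\vp(\ut_1\pd_1V+V\cdot\hn\ut)+\rho V\cdot\hn V+\hn\{p(\rho)-p(\rt)-p'(\rt)\vp\}
\end{pmatrix},\\
G&:=-\pd_1\ut-\hat L\ut+\hn p(\rt).
\end{align*}
The parameter $\vartheta\in[0,1]$ will serve in a continuity argument.

Let $\cX^l_q$ be the space of pairs $\Phi$ with $\psi|_{y_1=0}=0$ and finite norm $\|\vp\|_{l,\beta,q}+\|\psi\|_{l+1,\beta,q}$. Let $\cY^l_q$ have the norm $\|F_1\|_{l,\beta,q}+\|F_2\|_{l-1,\beta,q}$. The term $G$ vanishes when $\nabla M=0$, so \eqref{decay} gives
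\begin{equation}\label{source}
\|\cL(0,U)+(0,G)\|_{\cY^m_q}\lesssim\delta .
\end{equation}
In three dimensions $H^m$ is an algebra, $H^m\cdot H^{m-1}\subset H^{m-1}$ and $H^2\cdot H^1\subset H^1$. Hence, for small arguments,
\begin{align}
\|\cN(\vp,V)\|_{\cY^m_q}&\lesssim(\delta+\|\Phi\|_{\cX^m_q})^2,\label{N1}\\
\|\cN(\vp^1,V^1)-\cN(\vp^2,V^2)\|_{\cY^1_\infty}
&\lesssim(\delta+\|\Phi^1\|_{\cX^2_\infty}+\|\Phi^2\|_{\cX^2_\infty})\|\Phi^1-\Phi^2\|_{\cX^1_\infty}.\label{N2}
\end{align}

\section{Nondegeneracy of planar stationary solutions}\label{S3}

This section proves the following proposition.

\begin{proposition}\label{nondeg}
Let $M=0$, $\ut_b\in\mathcal U\setminus\{u_+\}$ and $\xi\in\R^2$. Suppose that $\Phi=e^{i\xi\cdot y'}(\vp,\psi)(y_1)$ satisfies $\cL\Phi=0$, $\psi(0)=0$ and $e^{\beta y_1}(\vp,\psi,\pd_1\psi)\in L^2(\R_+)$. Then $\Phi=0$.
\end{proposition}

\subsection{Reduction to a Riccati equation}

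We use the variable $z=z_b-y_1\in(-\infty,z_b]$, which increases along the flow. A prime on a function of $z$ denotes $d/dz$. The speed $w:=-\ut_1=1/\rt$ solves
\begin{equation}\label{prof}
w'=w-1+p(1/w)-p(1),\qquad w(-\infty)=1,\qquad w(z_b)=|\ut_b| .
\end{equation}
Either $w>1$ is increasing (the \emph{expansive} case), or $w<1$ is decreasing and its continuation tends to $w_c$ as $z\to\infty$ (the \emph{compressive} case). Put
\[
E:=\frac{w'}{w},\qquad b:=\rt^2p'(\rt),\qquad \chi:=\frac{w'}{w-1},\qquad \tau:=1-\frac1w .
\]
From \eqref{prof} we obtain $w''=(1-b)w'$ and
\[
0<\chi<1,\qquad \chi'=\chi(1-b-\chi),\qquad E=\tau\chi,\qquad w(1-\chi)=\frac{p(\rt)-p(1)}{\rt-1}.
\]
In the compressive case, the convexity of $p$ then gives
\begin{equation}\label{mono}
b\ge1-\chi,\qquad \chi'\le0,\qquad \text{$w(1-\chi)$ and $wb$ are nondecreasing in $z$.}
\end{equation}

For $\Phi$ as in Proposition \ref{nondeg}, set $\kappa:=|\xi|^2$ and
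\begin{gather*}
v:=-\psi_1,\qquad J:=-i\xi\cdot(\psi_2,\psi_3),\qquad N:=v+w^2\vp,\\
\omega:=\kappa v-J',\qquad g:=v'-J-b(N-v)-v .
\end{gather*}
Thus $N/w$ is the perturbation of the mass flux, and $g+v$ is that of $\dv u-p$. The continuity equation, the normal momentum equation and the tangential divergence of the momentum equation read
\[
(N/w)'=J/w,\qquad v'+EN=(g+v)'-\mu_1\omega,\qquad J'=\kappa(g+v)-\mu_1\omega' .
\]
Together with the definitions of $\omega$ and $g$, they form the real system
\begin{equation}\label{ode}
\begin{gathered}
J'=\kappa v-\omega,\qquad \omega'=\nu(\omega+\kappa g),\qquad v'=(1-b)v+J+bN+g,\\
N'=EN+J,\qquad g'=EN+\mu_1\omega .
\end{gathered}
\end{equation}
The boundary condition is $v(z_b)=J(z_b)=0$.

A tangential component $\psi_\perp$ orthogonal to $\xi$ solves $\psi_\perp'=\mu_1(\psi_\perp''-\kappa\psi_\perp)$. By the decay assumption it is a multiple of a single exponential, so it vanishes. If $\xi=0$, then $J=\omega=0$, and \eqref{ode} gives successively $N=0$, $g=0$ and $v=0$. From now on let $\kappa>0$.

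At $z=-\infty$ the characteristic exponents $X$ of \eqref{ode} are the roots of
\begin{equation}\label{char}
(X^2-\nu X-\kappa)\{X^3-\alpha X^2-\kappa X-\kappa(1-\alpha)\}=0 .
\end{equation}
Each factor has one root larger than $\alpha$. The other three roots have negative real parts; for the cubic, their sum is negative and their product is positive. Hence the values at $z$ of the real solutions that are $O(e^{\beta z})$ at $-\infty$ form a plane $\cE(z)$, which does not depend on $\beta\in(0,\alpha)$.

Consider a plane of solutions that is a graph over $(J,\omega)$:
\begin{equation}\label{graph}
\kappa v=rJ+s\omega,\qquad N=AJ+S\omega,\qquad g=-BJ+T\omega .
\end{equation}
\emph{To prove Proposition \ref{nondeg}, it suffices to show that $\cE(z_b)$ has this form with $s>0$.} Indeed, $v=J=0$ then forces $\omega=N=g=0$.

Put $\sigma:=\nu(1+\kappa T)$. On the plane \eqref{graph} we have $J'=rJ-(1-s)\omega$ and $\omega'=-\nu\kappa BJ+\sigma\omega$. Differentiating \eqref{graph} gives the Riccati equation
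\begin{equation}\label{ric}
\begin{aligned}
r'&=(1-b-r)r+\kappa(1+bA-B+\nu Bs),\\
s'&=(1-b-\sigma)s+(1-s)r+\kappa(bS+T),\\
A'&=(E-r)A+1+\nu\kappa BS,& S'&=(E-\sigma)S+(1-s)A,\\
B'&=-(r+\nu\kappa T)B-EA,& T'&=\mu_1-\sigma T+ES-(1-s)B .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{faces}
s'=-b(1-\kappa S)-(1-\mu_1)\sigma\ \ \text{if }s=1,\qquad S'=(1-s)A\ \ \text{if }S=0 .
\end{equation}
For a constant $a$ and a function $\eta(z)$ we define
\[
r_a:=r-a\kappa A,\qquad s_a:=s-a\kappa S,\qquad B_\eta:=B+\eta A,\qquad T_\eta:=T-\eta S .
\]
With $D_\eta:=(w(1-\eta))'/w$, these combinations satisfy
\begin{equation}\label{comb}
\begin{aligned}
r_a'&=(1-b-r)r_a+\kappa\{(1-a)(1+bA)+a(1-E)A-B+\nu Bs_a\},\\
s_a'&=(1-b-\sigma)s_a+(1-s)r_a+\kappa\{(1-a)bS+a(1-E)S+T\},\\
B_\eta'&=\eta-rB_\eta-\nu\kappa BT_\eta-D_\eta A,\\
T_\eta'&=\mu_1-\sigma T_\eta-(1-s)B_\eta+D_\eta S .
\end{aligned}
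\end{equation}
Note that $D_\tau=0$.

\subsection{Invariant regions}

Let $\cR(z)\subset\R^6$, $z\le z_b$, be given by finitely many strict inequalities. We call $\cR$ \emph{trapping} if every solution of \eqref{ric} that satisfies the weak inequalities on an interval $(z_1,z_0]$ satisfies the strict ones at $z_0$.

To verify this property, we take the inequalities one at a time and suppose that equality holds at $z_0$. We then show that the derivative points strictly into the region, which contradicts the weak inequality to the left of $z_0$. Each step may use all the weak inequalities and the strict ones already obtained.

\subsubsection{Expansive solutions}

\begin{lemma}\label{reg1}
If $w>1$, the following region is trapping:
\begin{gather*}
T>0,\quad \Gamma:=AT+BS>0,\quad B<0<B_\tau,\quad s<1,\quad S>0,\\
0<r_1<2-\chi,\qquad 0<s_1<\mu_1(2-\chi).
\end{gather*}
\end{lemma}

\begin{proof}
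Here $0<E<\tau<1$. The weak inequalities imply $A\ge0$, $\kappa S\le1$ and $\sigma>0$.
\begin{enumerate}
\item If $T=0$, then $T'\ge\mu_1$.
\item By \eqref{ric}, $\Gamma'=(E-r-\sigma)\Gamma+T+\mu_1A$, which is positive if $\Gamma=0$. Thus $\Gamma>0$, and so $A>0$.
\item If $B=0$, then $B'=-EA<0$. If $B_\tau=0$, then $B_\tau'=\tau(1+\nu\kappa\Gamma)>0$.
\item By \eqref{faces}, $s<1$, and then $S>0$.
\item If $s_1=0$, then $s_1'\ge\kappa T>0$.
\item If $r_1=0$, we use $0\le-B\le\tau A$ and $1-\nu s_1\ge-(1-\chi)$ to get
\[
r_1'\ge\kappa A\{1-E-\tau(1-\chi)\}=\kappa A(1-\tau)>0 .
\]
\item If $r_1=2-\chi$, then, since $\kappa A=r-r_1$,
\[
r_1'\le(1-r)r_1+(1-E+\tau)\kappa A=-(1-\chi)(r-\tau\kappa A)\le-(1-\chi)r_1 .
\]
As $\chi'\le\chi(1-\chi)$ and $r_1>\chi$, we obtain $(r_1+\chi)'<0$.
\item If $s_1=\mu_1(2-\chi)$, then $\sigma s_1=(1+\kappa T)(2-\chi)$. Therefore
\[
s_1'\le s_1-(2-\chi)+(1-s)(2-\chi)+\kappa S=-s(1-\chi).
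\]
As $s>\mu_1$, we obtain $(s_1+\mu_1\chi)'<0$.\qedhere
\end{enumerate}
\end{proof}

\subsubsection{Compressive solutions}

In the compressive case $E<0$. We begin with moderate compression, which needs no condition on the viscosities.

\begin{lemma}\label{reg2}
If $1/2\le w<1$ on $(-\infty,z_b]$, the following region is trapping:
\[
A,B,S>0,\qquad B_\tau<0<T_\tau,\qquad r_1,s_1>0,\qquad s<1 .
\]
\end{lemma}

\begin{proof}
Here $-1\le\tau<0$, and the weak inequalities give $\kappa S\le1$. If $A=0$, then $A'\ge1$. If $B=0$, then $B'=-EA>0$. If $B_\tau=0$, then $B_\tau'\le\tau<0$. If $T_\tau=0$, then $T_\tau'\ge\mu_1$. It follows that $B<A$, $T>-S$ and $\sigma>0$. Now \eqref{faces} gives $s<1$ and $S>0$. Finally, $r_1'\ge\kappa(A-B)>0$ if $r_1=0$, and $s_1'\ge\kappa(S+T)>0$ if $s_1=0$.
\end{proof}

For arbitrary compression we use a region whose constants depend on $\kappa$. Define $\lambda>1$ by $\lambda(\lambda-1)=\kappa$, and set
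\begin{gather*}
\ell:=\lambda-1,\qquad \theta:=\min\{3/4,6\ell\},\qquad a:=1-\frac1{\lambda(1+\theta)},\qquad j:=\frac a{1-a}=\ell+\lambda\theta,\\
d:=\ell\max\{\nu-\lambda,0\},\qquad c:=2d/\lambda .
\end{gather*}
In Appendix \ref{App} we check that, for $1<\nu\le2$,
\begin{subequations}\label{elem}
\begin{align}
\nu(1-c)-d&>1,\label{e1}\\
(j-2c)(1+\theta)&\ge3\ell,\label{e2}\\
a\kappa&\ge4d^2,\label{e3}\\
(2-\chi)(\theta+\chi)&<\lambda(1+\theta).\label{e4}
\end{align}
\end{subequations}
In particular $c<1$. We also use the functions
\[
\eta_1:=\chi-a(1-\chi)-(1-a)b,\qquad \eta_2:=\chi-c(1-\chi),\qquad h:=(1-a)(\theta+\chi).
\]
By \eqref{mono}, $D_{\eta_1}\ge0$, $D_{\eta_2}\ge0$ and $\eta_1\ge-b$. Thus the terms of \eqref{comb} that contain the large coefficient $E$ will all have a favorable sign.

\begin{lemma}\label{reg3}
If $w<1$ and $\nu\le2$, the following region is trapping:
\begin{gather*}
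A,B,S>0,\qquad s<1,\qquad (1-a)\kappa A<1,\qquad \kappa S<1,\\
r>\lambda\chi,\qquad s>\mu_1\chi,\qquad r_a,s_a>0,\\
B_{\eta_1}<h,\qquad T_{\eta_1}>0,\qquad \lambda B_{\eta_2}<1,\qquad \nu\kappa T_{\eta_2}+d(1-\chi)>0 .
\end{gather*}
\end{lemma}

\begin{proof}
Since $\eta_2\ge-c$, the last two weak inequalities and \eqref{e1} give
\begin{equation}\label{cons}
B\le1/\lambda+cA,\qquad \sigma\ge\nu-d-c\nu\kappa S>1 .
\end{equation}
\begin{enumerate}
\item If $A=0$, then $A'\ge1$. If $B=0$, then $B'=-EA>0$. By \eqref{faces}, $s<1$, and then $S>0$.

\item If $(1-a)\kappa A=1$, then $A=(1+\theta)/\ell$ and $r\ge a\kappa A=j$. By \eqref{cons} and \eqref{e2},
\[
A'\le-jA+1+2B\le-(j-2c)A+1+2/\lambda<0 .
\]

\item If $\kappa S=1$, then $s\ge a$, and $\kappa S'\le-\sigma+(1-a)\kappa A<0$.

\item If $r=\lambda\chi$, we use $\nu s\ge\chi$, $B\le1+A$ and $b\ge1-\chi$ to get
\[
(r-\lambda\chi)'=\kappa(1-\chi^2+bA-B+\nu Bs)\ge\kappa\chi(1-\chi)>0 .
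\]

\item If $s=\mu_1\chi$, we use $T\ge\eta_1S\ge-bS$ to get
\[
(s-\mu_1\chi)'=(r-\chi)(1-\mu_1\chi)+\kappa\{(1-\chi)T+bS\}>0 .
\]

\item If $r_a=0$, then $(1+a)A\ge2aA=2r/\kappa\ge2\chi/\ell\ge2(1-a)\chi$. Since $B\le h-\eta_1A$ and $\theta\le3/4$,
\[
r_a'/\kappa\ge1-a-h+(1+a)\chi A\ge(1-a)(1-\theta-\chi+2\chi^2)>0 .
\]

\item If $s_a=0$, then $s_a'\ge\kappa\{(1-a)b+a+\eta_1\}S=\kappa(1+a)\chi S>0$.

\item If $B_{\eta_1}=h$, then, because $\ell(1-a)\le a$,
\[
(B_{\eta_1}-h)'\le\eta_1-\lambda\chi h-h'=(1-\chi)\{\ell(1-a)\chi-a-(1-a)b\}<0 .
\]

\item If $T_{\eta_1}=0$, then by \eqref{e4}
\[
T_{\eta_1}'\ge\mu_1-(1-\mu_1\chi)h\ge\mu_1\{1-(2-\chi)h\}>0 .
\]

\item If $\lambda B_{\eta_2}=1$, then
\[
B_{\eta_2}'\le d(1-\chi)B-P,\qquad P:=r/\lambda-\eta_2>c(1-\chi).
\]
When $\eta_2\ge0$, we have $B\le1/\lambda$, so $d(1-\chi)B\le c(1-\chi)/2<P$. When $\eta_2<0$, \eqref{e3} also gives $P\ge a\kappa A/\lambda\ge2dcA$. Then \eqref{cons} yields $d(1-\chi)B\le c(1-\chi)/2+dcA<P$. In both cases $B_{\eta_2}'<0$.

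\item If $\nu\kappa T_{\eta_2}+d(1-\chi)=0$, we use $\sigma>1$, $\chi'\le0$ and $(1-s)B_{\eta_2}\le(1-\mu_1\chi)/\lambda$ to get
\[
\{\nu\kappa T_{\eta_2}+d(1-\chi)\}'\ge\ell(\lambda-\nu+\chi)+d(1-\chi).
\]
The right side is positive if $\lambda\ge\nu$. Otherwise it equals $\ell\chi(1+\lambda-\nu)>0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Since $\ut_b\in\mathcal U\setminus\{u_+\}$, one of Lemmas \ref{reg1}--\ref{reg3} applies. Let $\cR$ be its region. In each case $r,A,\sigma>0$, $0<s<1$ and $0<\kappa S<1$ in $\cR$.

We first note that a solution staying in $\cR$ is bounded in terms of its initial value, independently of the starting point. In Lemma \ref{reg3}, $A$ and $B$ are bounded by the definition of $\cR$ and \eqref{cons}. In Lemmas \ref{reg1} and \ref{reg2} we have $|B|\le A$ and $A'\le1+(1+\nu)A-\kappa A^2$. In all cases it follows that $r'\le C+r-r^2$ and $T'\le C-\nu T(1+\kappa T)$, while $T>-1/\kappa$. Hence a solution starting in $\cR$ exists and stays in $\cR$ up to $z_b$.

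Let $\cE_-$ and $\mathcal F_-$ be the spectral subspaces of the limit of \eqref{ode} at $-\infty$ for $\operatorname{Re}X>\beta$ and $\operatorname{Re}X<\beta$. In that limit $(\omega,g)$ satisfies a closed system, so $g$ is a fixed multiple of $\omega$ on $\cE_-$. A nonzero vector of $\cE_-$ with $\omega=0$ is an eigenvector for the positive root of the cubic in \eqref{char}, and it has $J\ne0$. Thus $\cE_-$ is a graph \eqref{graph} with $B=0$. Consequently, among graphs with $B=0$, transversality to $\mathcal F_-$ fails only on the zero set of a nonzero polynomial in $(r,s,A,S,T)$.

Choose a point outside this zero set, with $A,S>0$ small. Take $(r,s,T)$ near $(1/2,\mu_1/2,1)$ for Lemmas \ref{reg1} and \ref{reg2}, and near $(\lambda,\mu_1,1)$ for Lemma \ref{reg3}. Together with $B=-\tau(-L)A/2$, this point lies in $\cR(-L)$ for all large $L$. Solve \eqref{ric} from $z=-L$ with these data.

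As $L\to\infty$, the initial planes converge to a plane transversal to $\mathcal F_-$. After a shift of the exponents by $\beta$, system \eqref{ode} has an exponential dichotomy on $(-\infty,z_b]$, whose projections tend to the spectral projections at $-\infty$ (see \cite{cop}). Therefore the evolved planes converge to $\cE(z)$ for every $z\le z_b$. By the uniform bounds, $\cE(z)$ is a graph whose coefficients solve \eqref{ric} and satisfy the weak inequalities. Since $\cR$ is trapping, they satisfy the strict ones. In particular $s(z_b)>0$.
\end{proof}

\section{Solvability of the linearized problem}\label{S4}

In this section $W$ is a given vector field, and $[W]:=\|W\|_{m+1,0,\infty}$.

\begin{proposition}\label{linear}
There is $\ep>0$ such that the following holds whenever $\ut_b\in\mathcal I$, $\|M\|_{W^{m+2,\infty}}\le R$ and $\tilde\delta\|\nabla M\|_{L^\infty}+[W]\le\ep$.
\begin{itemize}
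\item[(a)] For $F\in\cY^m_q$ there is $\Phi\in\cX^m_q$ with $\cL_W\Phi=F$ and $\|\Phi\|_{\cX^m_q}\lesssim\|F\|_{\cY^m_q}$.
\item[(b)] Every $\Phi\in\cX^2_\infty$ satisfies $\|\Phi\|_{\cX^1_\infty}\lesssim\|\cL_W\Phi\|_{\cY^1_\infty}$.
\end{itemize}
\end{proposition}

The term $W\cdot\nabla\vp$ loses a derivative, so we regularize it. For $0<\varrho\le1$, let $\nabla^\varrho$ be $\nabla$ with $\pd_2,\pd_3$ replaced by central difference quotients of step $\varrho$. Let $\nabla^0=\nabla$, and put
\[
\cP\Phi:=\cL^\vartheta\Phi+(W\cdot\nabla^\varrho\vp,0).
\]

\subsection{Derivative estimates}

\begin{lemma}\label{garding}
If $[W]$ is small, then, uniformly in $\vartheta,\varrho\in[0,1]$,
\begin{align}
\|\Phi\|_{\cX^0}&\lesssim\|\cP\Phi\|_{0,\beta}+\|\psi\|_{0,\beta}&&\text{for }\Phi\in\cX^1,\label{g0}\\
\|\Phi\|_{\cX^l}&\lesssim\|\cP\Phi\|_{\cY^l}+\|\psi\|_{0,\beta}&&\text{for }\Phi\in\cX^{l+1},\ 1\le l\le m.\label{gl}
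\end{align}
\end{lemma}

\begin{proof}
Let $F=\cP\Phi$, $\phi=e^{\beta y_1}\vp/\rt$ and $\Psi=e^{\beta y_1}\psi$. Then
\begin{gather*}
-\pd_1\phi+\beta\phi+\rt W\cdot\nabla^\varrho\phi+\vartheta\rt\,\hdv\Psi=e^{\beta y_1}F_1+O(|\Psi|+|W||\phi|),\\
-\hat L\Psi+\vartheta\rt p'(\rt)\hn\phi=e^{\beta y_1}F_2+O(|\phi|+|\Psi|+|\nabla\Psi|).
\end{gather*}
Multiply these equations by $\phi$ and $\Psi/p'(\rt)$, add, and integrate. The first two terms give $\beta\|\phi\|^2+\frac12\|\phi|_{y_1=0}\|^2$. This absorbs the terms with $W$, because central differences are skew-symmetric and $\|W\|_{W^{1,\infty}}\lesssim[W]$. The terms with $\vartheta$ add up to $\vartheta\rt\,\hdv(\phi\Psi)$, whose integral is $O(\|\phi\|\|\Psi\|)$. The viscous term controls $\|\nabla\Psi\|^2$. Young's inequality now yields
\begin{equation}\label{gm}
\|\Phi\|_{\cX^0}\lesssim\|e^{\beta y_1}F_1\|+\|e^{\beta y_1}F_2\|_{H^{-1}}+\|\psi\|_{0,\beta},
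\end{equation}
which implies \eqref{g0}.

Next apply \eqref{gm} to the tangential derivatives of $\Phi$ of order $l$. These commute with the weight and with the planar solution. Since $M$ does not depend on $y_1$, the operators $\hn$ and $\hat L$ have divergence form. Hence the commutators containing $M$ are $O(\|\Phi\|_{\cX^{l-1}})$ in the norms of \eqref{gm}. By Sobolev's inequalities, the commutator containing $W$ is $O([W]\|\vp\|_{l,\beta})$. So these tangential derivatives are bounded in $\cX^0$ by a multiple of
\[
\|F\|_{\cY^l}+\|\Phi\|_{\cX^{l-1}}+[W]\|\vp\|_{l,\beta}.
\]
The first equation bounds $\|\pd_1\vp\|_{l-1,\beta}$ by the same quantity. In the second equation the coefficient of $-\pd_1^2\psi$ is the uniformly positive matrix $\mu_1|\hn y_1|^2I+(\mu_1+\mu_2)\hn y_1\otimes\hn y_1$. Solving for $\pd_1^2\psi$, we bound the remaining derivatives of $\psi$ of order $l+1$ by induction on the number of normal derivatives. Thus $\|\Phi\|_{\cX^l}\lesssim\|F\|_{\cY^l}+\|\Phi\|_{\cX^{l-1}}$, and \eqref{gl} follows by induction on $l$.
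\end{proof}

\subsection{$L^2$ estimate}

\begin{lemma}\label{low}
The estimate $\|\psi\|_{0,\beta}\lesssim\|\cL^\vartheta\Phi\|_{0,\beta}$ holds for $\Phi\in\cX^1$ in each of the following cases:
\begin{itemize}
\item[(i)] $\ut_b=u_+$, $\vartheta\in[0,1]$ and $\|M\|_{W^{m+2,\infty}}\le R$;
\item[(ii)] $\ut_b\in\mathcal I$, $\vartheta=1$ and $M=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the weighted energy method of \cite{nny,nn,sz}. As $M$ is bounded, the weights $e^{\beta x_1}$ and $e^{\beta y_1}$ are equivalent. Put $(\phi,\Psi)=e^{\beta x_1}\Phi$ and pair $\cL^\vartheta\Phi$ with $e^{2\beta x_1}(\Ma^{-2}\vp,\psi)$ in $L^2(\Omega)$. The boundary term is nonnegative. The viscous terms give
\[
\int_\Omega\mu_1(|\nabla\Psi|^2-\beta^2|\Psi|^2)+(\mu_1+\mu_2)\{(\dv\Psi)^2-\beta^2\Psi_1^2\}\,dx\ge-\beta^2\|\Psi\|^2 .
\]
Hence the pairing is at least
\begin{multline*}
\beta\int_\Omega\Ma^{-2}(\phi^2-2\vartheta\phi\Psi_1)+(1-\beta)|\Psi|^2\,dx\\
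\ge\beta\Ma^{-2}\|\phi-\vartheta\Psi_1\|^2+\beta(\alpha-\beta)\|\Psi\|^2 ,
\end{multline*}
and the estimate follows.

(ii) Take the Fourier transform in $y'$. For the part of $\Phi$ with $|\xi|\ge k_0$, where $k_0$ is large, the last term in \eqref{g0} is absorbed by the left side.

For $|\xi|\le k_0$, write the equation as a first order system $\pd_1Z-\mathcal AZ=\tilde F$ for the transform $Z$ of $e^{\beta y_1}(\vp,\psi,\pd_1\psi)$. By \eqref{char} and the equation for $\psi_\perp$, the limit of $\mathcal A$ at infinity has no imaginary eigenvalue. This is also true for $\xi=0$, because $0<\beta<\alpha$. Therefore, for some $L$,
\[
\|Z\|_{H^1(\R_+)}\le C\big(\|\pd_1Z-\mathcal AZ\|_{L^2(\R_+)}+\|Z\|_{L^2(0,L)}\big).
\]
On the subspace $\psi(0)=0$ the operator $\pd_1-\mathcal A$ is injective. For $\ut_b\ne u_+$ this is Proposition \ref{nondeg}. For $\ut_b=u_+$ it follows from the computation in (i), applied to one Fourier mode. By Rellich's theorem the last term can then be dropped. The operator depends continuously in norm on $(\xi,\ut_b)$, so the constant is uniform on the compact set $\{|\xi|\le k_0\}\times\mathcal I$. Plancherel's theorem completes the proof.
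\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Keep $M$ fixed and consider the following path of operators $\cP$.
\begin{itemize}
\item With boundary value $u_+$ and $W=0$, increase $\vartheta$ from $0$ to $1$.
\item Move the boundary value monotonically from $u_+$ to $\ut_b$.
\item Move the vector field linearly from $0$ to $W$.
\end{itemize}
Along this path either $\tilde\delta\le\ep^{1/2}$ or $\|\nabla M\|_{L^\infty}\le\ep^{1/2}$. In the latter case $\|\nabla M\|_{W^{1,\infty}}\lesssim\ep^{1/4}$ by interpolation. So each $\cP$ differs from an operator covered by Lemma \ref{low} by $O(\ep^{1/4})$, as a map from $\cX^1$ to the weighted $L^2$ space. This gives
$\|\psi\|_{0,\beta}\lesssim\|\cP\Phi\|_{0,\beta}+\ep^{1/4}\|\Phi\|_{\cX^1}$.
For small $\ep$, \eqref{gl} yields
\begin{equation}\label{apriori}
\|\Phi\|_{\cX^l}\lesssim\|\cP\Phi\|_{\cY^l}\qquad\text{for }\Phi\in\cX^{l+1},\ 1\le l\le m,
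\end{equation}
uniformly along the path and in $\varrho\in[0,1]$.

Fix $\varrho>0$ and let $\mathcal Z:=\{\Phi\in\cX^m:\|\pd_1\vp\|_{m,\beta}<\infty\}$, in which $\cX^{m+1}$ is dense. The path is continuous in the norm of operators from $\mathcal Z$ to $\cY^m$. By \eqref{apriori} and the first equation, $\|\Phi\|_{\mathcal Z}\le C(\varrho)\|\cP\Phi\|_{\cY^m}$.

The initial operator $(-\pd_1\vp,-\pd_1\psi-\hat L\psi)$ is onto. Indeed, we take $\vp=\int_{y_1}^\infty F_1$. We find $e^{\beta x_1}\psi$ by the Lax--Milgram theorem, the form being coercive since $0<\beta<1$, and then apply elliptic regularity. By the method of continuity the final operator is onto. Letting $\varrho\to0$ and taking weak limits, we solve $\cL_W\Phi=F$ with $\|\Phi\|_{\cX^m}\lesssim\|F\|_{\cY^m}$. The solution is unique by \eqref{apriori} with $l=1$. Hence $\cL_W$ has a bounded linear right inverse from $\cY^m$ to $\cX^m$, which proves (a) for $q=2$.

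Now let $\Lambda_i:=\exp(\epsilon\sqrt{1+|y'-i|^2})$ for $i\in\mathbb Z^2$. The operators $\Lambda_i^{\pm1}\cL_W\Lambda_i^{\mp1}-\cL_W$ have norm $O(\epsilon)$ from $\cX^l$ to $\cY^l$ for $1\le l\le m$. Fix a small $\epsilon>0$. A Neumann series gives $\Phi_i$ with
\[
\cL_W\Phi_i=\zeta_iF,\qquad \|\Lambda_i\Phi_i\|_{\cX^m}\lesssim\|\zeta_iF\|_{\cY^m}.
\]
The sum $\sum_i\Phi_i$ converges locally in $y'$ and proves (a) for $q=\infty$. For (b), apply \eqref{apriori} with $l=1$ to $\Lambda_i^{-1}\Phi\in\cX^2$, absorb the $O(\epsilon)$ term, and take the supremum over $i$.
\end{proof}

\section{Construction of stationary solutions}\label{S5}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mathcal B:=\{\Phi:\|\Phi\|_{\cX^m_q}\le C_1\delta\}$. By weak lower semicontinuity, $\mathcal B$ is complete in the metric of $\cX^1_\infty$. For $\bar\Phi\in\mathcal B$ put $\bar V=U+\bar\psi$. Then
\[
\tilde\delta\|\nabla M\|_{L^\infty}+[W[\bar V]]\lesssim(1+C_1)\delta .
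\]
For small $\delta$, Proposition \ref{linear} therefore gives a unique $\Phi\in\cX^m_q$ with
\[
\cL_{W[\bar V]}\Phi=-\cL(0,U)-(0,G)-\cN(\bar\vp,\bar V).
\]
By \eqref{source} and \eqref{N1}, $\|\Phi\|_{\cX^m_q}\lesssim\delta+(1+C_1)^2\delta^2$. So $\bar\Phi\mapsto\Phi$ maps $\mathcal B$ into itself if $C_1$ is large and then $\ep_0$ is small.

For two arguments $\bar\Phi^1,\bar\Phi^2$ we have
\[
\cL_{W[\bar V^1]}(\Phi^1-\Phi^2)=-\big(W[\bar\psi^1-\bar\psi^2]\cdot\nabla\vp^2,0\big)-\cN(\bar\vp^1,\bar V^1)+\cN(\bar\vp^2,\bar V^2).
\]
Proposition \ref{linear}(b) and \eqref{N2} give
\begin{equation}\label{contr}
\|\Phi^1-\Phi^2\|_{\cX^1_\infty}\lesssim\big(\delta+\|\bar\Phi^1\|_{\cX^2_\infty}+\|\bar\Phi^2\|_{\cX^2_\infty}+\|\Phi^2\|_{\cX^2_\infty}\big)\|\bar\Phi^1-\bar\Phi^2\|_{\cX^1_\infty}.
\end{equation}
Thus the map is a contraction for small $\ep_0$. Its fixed point solves \eqref{pert} and satisfies \eqref{main}. The positivity of the density, the outflow condition and the limit at infinity follow from Sobolev's inequality.

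Finally, use Proposition \ref{linear} with $m=2$. It shows that \eqref{contr} holds with $\bar\Phi^i=\Phi^i$ for any two solutions that are small in $\cX^2_\infty$. This gives uniqueness for a small $\ep_1$. We then decrease $\ep_0$ so that the constructed solution lies in the uniqueness class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m=2$ and $q=\infty$ we have $\delta\lesssim\|M\|_{W^{4,\infty}}$, so Theorem \ref{th1} applies. A translate of the solution by a period of $M$ is again a solution of size $O(\delta)$. By uniqueness the two coincide.
\end{proof}

\section{Degeneracy for large bulk viscosity}\label{S6}

We take the compressive solution of \eqref{prof} on all of $\R$. In the variables $\varpi:=\mu_1\omega$ and $H:=J+\varpi$, system \eqref{ode} with $\kappa=k^2$ reads
\begin{equation}\label{sing}
\begin{gathered}
H'=k^2(v+g),\qquad v'=(1-b)v+H+bN+g-\varpi,\\
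N'=EN+H-\varpi,\qquad g'=EN+\varpi,\qquad \varpi'=\nu\varpi+k^2g .
\end{gathered}
\end{equation}
The viscosity ratio appears only in the last equation. We call the first four equations with $\varpi=0$ the \emph{reduced system} for $Z=(H,v,N,g)$. Its exponents at $-\infty$ are $0$ and the roots of the cubic in \eqref{char}.

Let $\alpha>1/2$. On any half-line $(-\infty,z_0]$, the reduced operator maps the $C^1$ space with weight $e^{-z/2}$ onto the corresponding $C^0$ space, and its kernel is one-dimensional. We call a generator of the kernel the decaying solution. Suitably normalized, it varies continuously under perturbations that are small in operator norm.

\begin{lemma}\label{signchange}
There is $k>0$ such that, for all large $\Ma$, the component $v$ of the decaying solution of the reduced system takes both signs.
\end{lemma}

\begin{proof}
We pass to the pressureless limit, as is done for one-dimensional problems in \cite{hlz,chnz}. Normalize $w(-1)=1-e^{-1}$. As $\Ma\to\infty$, we have $w\to1-e^z$ and $b\to0$ uniformly on $(-\infty,z_0]$ for every $z_0<0$. On these half-lines the decaying solution converges to that of the limit system.

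\emph{Step 1: the limit for $z<0$.}
Let $w=1-e^z$ and $b=0$. The decaying solution is
\[
N=wQ,\qquad H=wQ',\qquad g=\int_{-\infty}^zw'Q,\qquad v=k^{-2}H'-g,
\]
where $(wQ')'=wQ'+k^2wQ$. Let $\lambda>1$ satisfy $\lambda(\lambda-1)=k^2$. Comparing coefficients gives
\[
Q=\sum_{i\ge0}c_ie^{(\lambda+i)z},\qquad
c_i=\frac{\Gamma(\lambda+k+i)\,\Gamma(\lambda-k+i)}{\Gamma(2\lambda+i)\,i!}>0,
\]
where $\Gamma$ now denotes the Gamma function. In particular $v>0$ for $z<0$. Since $ic_i\to1$, as $z\uparrow0$ we have
\[
H\to1,\qquad N\to0,\qquad -g\to I:=\sum_{i\ge0}\frac{c_i}{\lambda+i+1}.
\]
As $k\to\infty$, we have $\lambda-k\to1/2$. Stirling's formula then gives $kc_{\lfloor kt\rfloor}\to(t(t+2))^{-1/2}$ for $t>0$. By Fatou's lemma,
\[
\liminf_{k\to\infty}kI\ge\int_0^\infty\frac{dt}{(t+1)\sqrt{t(t+2)}}=\frac\pi2 .
\]
We fix $k$ with $kI>1$.

\emph{Step 2: the profile for $z>0$.}
As $\Ma\to\infty$, we have $w_c<w(0)\to0$. Hence
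\[
\int_0^\infty\chi\,dz=\log\frac{1-w_c}{1-w(0)}\to0 .
\]
By \eqref{mono}, $\chi$ is nonincreasing and $w(1-\chi)\le w_c$. Thus $w/w_c\to1$ locally uniformly in $z>0$. By \eqref{prof}, the value of $b$ at $w=w_c$ is at least $\gamma(1-w_c)/w_c$. So $b\to\infty$ locally uniformly in $z>0$.

\emph{Step 3: the limit for $z>0$.}
The function $\Theta:=v-N$ solves $\Theta'=(1-b)\Theta+N+g-EN$. Since $E<0$, the quantity $\mathcal M:=|H|+2|N|+|g|+|\Theta|$ satisfies
\[
\mathcal M'+b|\Theta|\le C\mathcal M
\]
almost everywhere, with $C$ independent of $\Ma$. On any interval $[-1,L]$ the solutions are therefore uniformly bounded, and $\Theta\to0$ in $L^1(0,L)$.

Along a subsequence, $H$ converges uniformly to some $H_\infty$ with $H_\infty(0)=1$. We use
\[
N(z)=\frac{w(z)}{w(-1)}N(-1)+\int_{-1}^z\frac{w(z)}{w(t)}H(t)\,dt,\qquad (N-g)'=H .
\]
For $z>0$, dominated convergence gives $N\to N_\infty:=\int_0^zH_\infty$ and $g\to-I$. The equation for $H$ then yields $N_\infty''=k^2(N_\infty-I)$, so
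\[
N_\infty(z)=I(1-\cosh kz)+k^{-1}\sinh kz .
\]
This limit does not depend on the subsequence, and it is negative for large $z$ because $kI>1$. Since $v\to N_\infty$ in $L^1(0,L)$ for every $L$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $k$ and $\Ma$ as in Lemma \ref{signchange}. Let $Z^0$ be the decaying solution, and choose $z_1<z_2$ with $v^0(z_1)v^0(z_2)<0$. For large $\nu=2+\mu_2/\mu_1$ we construct two decaying solutions of \eqref{sing} on $(-\infty,z_2]$.

For the first, substitute $\varpi(z)=-k^2\int_z^{z_2}e^{\nu(z-t)}g(t)\,dt$ into the equations for $Z$. This perturbs the reduced operator by $O(1/\nu)$. We obtain a solution with $Z^1\to Z^0$ and $\varpi^1\to0$ as $\nu\to\infty$.

For the second, note that for a suitable constant $C$ and all large $\nu$ the cone $|Z|\le C\varpi/\nu$ is forward invariant, and $\varpi'\ge\nu\varpi/2$ in it. Start solutions in this cone at $z=-L$, normalize them at $z_2$, and let $L\to\infty$ along a subsequence. This gives a decaying solution with $\varpi^2>0$ and $|Z^2|\le C\varpi^2/\nu$.

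Since $J=H-\varpi$, at $z_1$ and $z_2$ we have
\[
v^1J^2-v^2J^1=-\varpi^2\,(v^0+o(1))\qquad\text{as }\nu\to\infty .
\]
So the two solutions are independent, and this determinant vanishes at some $z_b\in(z_1,z_2)$. Put $\ut_b:=-w(z_b)$. By Proposition \ref{nondeg}, $\ut_b\in(u_+/2,w_cu_+)$.

There is a real pair $(a_1,a_2)\neq0$ such that $a_1v+a_2J$ vanishes on $\cE(z_b)$ when $|\xi|=k$. The plane $\cE(z_b)$ depends smoothly on $|\xi|$. For $|\xi|$ near $k$, every vector in its complexification therefore satisfies
\begin{equation}\label{res}
|a_1v+a_2J|\le C\,\big||\xi|-k\big|\,|(J,\omega,v,N,g)| .
\end{equation}
Choose a real Schwartz field $f$ whose Fourier transform satisfies $a_1\hat f_1+ia_2\,\xi\cdot(\hat f_2,\hat f_3)\ne0$ at some point $\xi_0$ with $|\xi_0|=k$.

Suppose that solutions satisfying \eqref{main} exist along a sequence $\ep\downarrow0$. Divide the perturbations by $\ep$ and take a weak limit. The quadratic terms disappear, and we obtain $(\vp,V)$ with
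\[
\cL(\vp,V)=0,\qquad V|_{y_1=0}=f,\qquad \|\vp\|_{2,\beta}+\|V\|_{3,\beta}<\infty .
\]
For almost every $\xi$, the boundary value of the associated vector $(J,\omega,v,N,g)$ lies in the complexification of $\cE(z_b)$. By the trace theorem it is locally square integrable in $\xi$. By \eqref{res}, however, its modulus is at least a positive multiple of $||\xi|-k|^{-1}$ near $\xi_0$. This is a contradiction.
\end{proof}

\appendix
\section{Elementary inequalities}\label{App}

We prove \eqref{elem}. Since $\nu\le2$, we have $d\le\ell\max\{1-\ell,0\}$. Moreover, $j\ge7\ell$ if $\theta=6\ell$, and $j=\frac74\ell+\frac34$ if $\theta=\frac34$.

\emph{Proof of \eqref{e1}.} This is clear if $d=0$. Otherwise $0<\nu-\lambda\le1-\ell$, and
\[
\frac{\nu-1}{d}=\frac1\ell+\frac1{\nu-\lambda}\ge\frac1{\ell(1-\ell)}>\frac{5+\ell}{1+\ell}\ge1+\frac{2\nu}\lambda .
\]
The strict inequality holds because $1+\ell-\ell(1-\ell)(5+\ell)=(1-2\ell)^2+\ell^3$. Hence $\nu-1>d+\nu c$.

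\emph{Proof of \eqref{e2}.} Since $16\ell^2-13\ell+3>0$, we have $2c\le\min\{4\ell,3/4\}$. If $\theta=6\ell$, then $j-2c\ge3\ell$. If $\theta=3/4$, then $(j-2c)(1+\theta)\ge\frac{49}{16}\ell$.

\emph{Proof of \eqref{e3}.} We have $a\kappa=\ell j/(1+\theta)$. It therefore suffices to show $j/(1+\theta)\ge4\ell(1-\ell)^2$ for $0<\ell<1$. If $\theta=6\ell$, the left side is at least $4\ell$. If $\theta=3/4$, it equals $\ell+3/7$, whereas
\[
4\ell(1-\ell)^2-\ell=\ell(1-2\ell)(3-2\ell)\le3/8 .
\]

\emph{Proof of \eqref{e4}.} The left side is at most $1+\theta+\theta^2/4$, and $\theta^2/4\le\frac32\theta\ell<(1+\theta)\ell$.

\end{document}
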